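\documentclass[12pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\QPB}{{\rm QPB}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}

\title{Quadratic Optimization with Box Constraints and\\
Switching Variables: The Convex Hull for $n=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The convex hull of the points $(x,xx^T)$ with $x\in[0,1]^n$ underlies the
convexification of quadratic problems with bounded or switching variables.
For $n=2$ it is given by the standard semidefinite (PSD) and RLT constraints.
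For $n=3$ it has been known since 2009 that these constraints and the
triangle inequalities are not enough, and the problem of finding all missing
inequalities has remained open. We solve it. Up to symmetry, exactly one family is missing, and it
consists of quadratics that touch five edges of the cube. We list all extreme
valid inequalities and describe the hull in the original variables. We then
show that PSD and RLT constraints become exact once the moment matrix is
bordered by the products $x_ix_j$, and deduce a representation of the hull with
three switching variables. Finally, we prove that no finite system of linear,
second-order cone and $3\times3$ semidefinite constraints, with any number of
auxiliary variables, makes the standard PSD relaxation exact.
\end{abstract}

\section{Introduction}

The subject of this paper is the optimization of a quadratic function, not
necessarily convex, of variables $x\in[0,1]^n$. These variables may be
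controlled by \emph{switching} variables $y\in\{0,1\}^n$ through the
constraints $x\le y$. The objective becomes linear when the problem is posed
over one of the sets
\begin{align*}
\QPB_n&:=\conv\{(x,xx^T): 0\le x\le e\},\\
\Hcal&:=\conv\{(x,xx^T,yy^T): 0\le x\le y\in\{0,1\}^n\},\\
\Hcal'&:=\conv\{(x,xx^T,y): 0\le x\le y\in\{0,1\}^n\}.
\end{align*}
Descriptions for small $n$ matter for problems of every size, because they can
be imposed on subsets of the variables. The set $\QPB_n$ is the face $y=e$ of
both $\Hcal$ and $\Hcal'$. Conversely, these two hulls can be assembled from
the sets $\QPB_m$ with $m\le n$.

The case $n=2$ is well understood. Anstreicher and Burer \cite{AB10} showed
that $\QPB_2$ is described by the positive semidefinite (PSD) condition
$X\succeq xx^T$ and the constraints of the Reformulation--Linearization
Technique (RLT) \cite{SA}. In \cite{AB21} they used this result to represent
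$\Hcal$ and made a conjecture about $\Hcal'$, which Zhang, Ouyang and Yang
\cite{ZOY} recently proved. De Rosa and Khajavirad \cite{DK} treated the
variant without upper bounds. At the other end, none of the three hulls has a
semidefinite representation for $n\ge5$. Indeed, the homogeneous quadratics
that are nonnegative on the box form the copositive cone, which has no such
representation \cite{BKT}.

For $n=3$ the obstacle is $\QPB_3$. An extended formulation is obtained in
\cite{AB10} by cutting the cube into simplices and attaching a doubly
nonnegative $4\times4$ matrix to each of them. It does not, however, say which
inequalities define the hull. Burer and Letchford \cite{BL} showed that the
PSD and RLT constraints are insufficient even after the triangle inequalities
\cite{Padberg} are added. Since then, Burer and Dong \cite{BD} have reduced
separation to optimization over the boundary of the box. Anstreicher and Puges
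\cite{AP} have found extended triangle inequalities and second-order cone
strengthenings of them. Khajavirad \cite{Kh} has combined RLT factors with
semidefinite constraints, and Burer, Natarajan and Willemsen \cite{BNW} have
shown that PSD and RLT constraints suffice for submodular objectives when
$n\le3$. None of these works gives a complete list of inequalities.

Our main result is such a list. In Section~\ref{sec:family} we study a family
of valid inequalities that contains those called extended triangle
inequalities in \cite{AP}. In Section~\ref{sec:complete} we prove that this
family and the PSD, RLT and triangle inequalities generate every inequality
valid for $\QPB_3$, and we determine all extreme rays
(Theorem~\ref{thm:rays}). As in \cite{Hildebrand,ZOY}, we classify
nonnegative quadratics by their zeros. Two reductions keep the classification
short. A dimension argument removes degenerate configurations of zeros, and an
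eigenvalue argument confines the zeros to the edges of the cube.

The remaining sections draw the consequences. Section~\ref{sec:original}
describes $\QPB_3$ without auxiliary variables. Section~\ref{sec:sdp}
represents it by three PSD conditions of order five and 23 RLT constraints.
This representation uses no subdivision of the cube, and its ten auxiliary
variables stand for monomials. Section~\ref{sec:switch} gives the resulting
representations of $\Hcal$ and $\Hcal'$. In Section~\ref{sec:small} we show
that constraints of order at most three can never close the gap left by the
PSD condition. Section~\ref{sec:larger} comments on larger $n$.

\medskip
\noindent{\bf Notation.} The all-ones vector is $e$ and the unit vectors are
$e_i$. The space of symmetric matrices of order $m$ is $\Sbb^m$, with inner
product $\bullet$. We write $B:=[0,1]^3$. A \emph{quadratic} is a polynomial
$q(x)=x^TQx+c^Tx+\gamma$ with $Q\in\Sbb^3$, and its \emph{linearization} is
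$Q\bullet X+c^Tx+\gamma=\hat q\bullet M(x,X)$, where $\hat q\in\Sbb^4$ and
\[
M(x,X):=\begin{pmatrix}1&x^T\\x&X\end{pmatrix}.
\]
The cone of quadratics that are nonnegative on $B$ is $\Ncal$. Linearizing its
members gives exactly the valid inequalities for $\QPB_3$. It is dual to the
closed, pointed, ten-dimensional convex cone
$\Mcal:=\cone\{M(x,xx^T):x\in B\}$. A \emph{zero} of $q$ always means a zero
in $B$. A \emph{symmetry} is a composition of permutations of the variables
and complementations $x_i\mapsto1-x_i$.

\section{A family of valid inequalities}\label{sec:family}

We call $x_i$ and $1-x_i$ \emph{bound factors}. The PSD condition linearizes
squares of affine functions, and the RLT constraints linearize products of two
bound factors. Let $\Ncal_0\subset\Ncal$ be the convex cone generated by these
squares and products. The triangle inequalities linearize the four
\emph{triangle quadratics}, which are the images under symmetries of
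\begin{equation}\label{eq:tri}
1-x_1-x_2-x_3+x_1x_2+x_1x_3+x_2x_3=x_1x_2x_3+(1-x_1)(1-x_2)(1-x_3).
\end{equation}

For $h,k\in\Rbb$ and $d\in\Rbb^3$, put $\ell:=d_1x_1+d_2x_2-d_3x_3-h$ and
\begin{equation}\label{eq:family}
q_{h,d,k}:=\ell^2+2kd_3\,x_3(1-x_1-x_2)+k(2d_1+2d_2-2h+k)\,x_1x_2 .
\end{equation}
The choices $(h,d_1,d_2,d_3,k)=(0,0,0,1,1)$, $(0,0,0,2,1)$ and $(0,0,1,2,1)$
give the extended triangle inequalities of \cite{AP}. We also recall seeing
quadratics of the form \eqref{eq:family} proposed as cuts missed by existing
relaxations, although we cannot supply a reference. We therefore claim no
priority for the formula or its validity. Our contribution is that no other
inequalities are needed.

\begin{lemma}\label{lem:valid}
If $d\ge0$ and $k\ge0$, then $q_{h,d,k}\in\Ncal$ for every $h\in\Rbb$.
\end{lemma}

\begin{proof}
Expanding the right side verifies the identity
\begin{equation}\label{eq:identity}
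\begin{split}
q_{h,d,k}={}&(\ell+kx_1x_2)^2+2kd_1\,x_1x_2(1-x_1)+2kd_2\,x_1x_2(1-x_2)\\
&+2kd_3\,(1-x_1)(1-x_2)x_3+k^2x_1x_2(1-x_1x_2),
\end{split}
\end{equation}
in which every term is nonnegative on $B$.
\end{proof}

On five edges of $B$, the quadratic $q=q_{h,d,k}$ is a perfect square:
\begin{equation}\label{eq:edges}
\begin{aligned}
q(t,0,0)&=(d_1t-h)^2, &\qquad q(1,0,t)&=(d_3t-d_1+h)^2,\\
q(0,t,0)&=(d_2t-h)^2, & q(0,1,t)&=(d_3t-d_2+h)^2,\\
&& q(1,1,t)&=(d_3t-d_1-d_2+h-k)^2 .
\end{aligned}
\end{equation}
We refer to edges in direction $3$ as \emph{vertical}. We call the parameters
\emph{admissible} if
\begin{equation}\label{eq:adm}
0\le h\le\min\{d_1,d_2\},\qquad k\ge0,\qquad d_1+d_2-h+k\le d_3 .
\end{equation}
In that case each of the five squares has a zero in $[0,1]$. A
\emph{five-edge quadratic} is the image under a symmetry of some $q_{h,d,k}$
with admissible parameters. For example, $h=k=1$ and $d=(2,2,5)$ give the
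inequality
\[
1-4x_1-4x_2+20x_3+4X_{11}+4X_{22}+25X_{33}+15X_{12}-30X_{13}-30X_{23}\ge0 .
\]

Since a quadratic has no term $x_1x_2x_3$, every quadratic $p$ satisfies
\begin{equation}\label{eq:parity}
\sum_{v\in\{0,1\}^3}(-1)^{e^Tv}\,p(v)=0 .
\end{equation}

\begin{lemma}\label{lem:five}
A quadratic that vanishes identically on the five edges in \eqref{eq:edges} is
zero.
\end{lemma}

\begin{proof}
All three directions occur among these edges, so the quadratic has no terms
$x_i^2$. It is therefore multilinear and is determined by its values at the
vertices. The five edges contain every vertex except $e_3$, and the value at
$e_3$ vanishes by \eqref{eq:parity}.
\end{proof}

\begin{lemma}\label{lem:extreme}
Let $(h,d,k)$ be admissible with $k>0$. Then $q_{h,d,k}$ spans an extreme ray
of $\Ncal$, except when $h=d_1=d_2>0$, in which case it does not.
\end{lemma}

\begin{proof}
Write $q=q_{h,d,k}$ and note that $d_3>0$. Suppose first that we are not in the
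excepted case, and let $p$ be a quadratic with $0\le p\le q$ on $B$. If
$t_0\in[0,1]$, a univariate quadratic lying between $0$ and $(t-t_0)^2$ on
$[0,1]$ is a multiple of $(t-t_0)^2$. Hence $p$ is a multiple of $q$ on each
of the five edges. On the three vertical edges the multiplier is the same
number $\mu$, namely the ratio of the coefficients of $x_3^2$.

Consider the edge from $0$ to $e_i$, where $i\in\{1,2\}$. If $d_i>h$, then
$q(e_i)>0$, and $e_i$ lies on one of the three vertical edges, so the
multiplier is $\mu$. If $d_i=0$, then $p$ and $q$ both vanish on the edge. If
$d_i=h>0$, then the other index $j$ has $d_j>h$, and the multiplier is $\mu$
because $q(0)>0$. Thus $p=\mu q$ by Lemma~\ref{lem:five}.

If $h=d_1=d_2>0$, put $\kappa:=h+k$ and $\theta:=h^2/\kappa^2\in(0,1)$. Then
\[
q=\theta\,\bigl(\kappa(1-x_1-x_2)+d_3x_3\bigr)^2
+(1-\theta)\,q_{0,(0,0,d_3),\kappa},
\]
a sum of two nonproportional members of $\Ncal$.
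\end{proof}

\section{\boldmath All valid inequalities for $n=3$}\label{sec:complete}

In this section we prove that $\Ncal$ is generated by $\Ncal_0$, the triangle
quadratics and the five-edge quadratics. After two reductions, the proof splits
according to the sign of $Q_{12}Q_{13}Q_{23}$.

\subsection{Reduction to rigid quadratics}

Let $q\in\Ncal$ be nonzero. We say that a quadratic $p$ \emph{shares the
contacts} of $q$ if, at every zero $u$ of $q$,
\[
p(u)=0\qquad\text{and}\qquad \partial_ip(u)=0\ \text{ whenever }0<u_i<1 .
\]
The zeros of $q$ minimize $q$ over $B$, so $q$ shares its own contacts. We call
$q$ \emph{rigid} if only its multiples do so. No derivative conditions are
imposed at a vertex, even if derivatives of $q$ vanish there. An extreme ray
therefore need not be rigid. The next lemma shows that the rigid ones
nevertheless suffice.

\begin{lemma}\label{lem:rigid}
$\Ncal$ is the closed convex cone generated by the rigid quadratics.
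\end{lemma}

\begin{proof}
Let $F=(F_1,\dots,F_m)$, with $m\le10$, be a list of relative interiors of
faces of $B$. Vertices, the interior of $B$ and repetitions are allowed. Define
\[
\Phi_F(\lambda,u^1,\dots,u^m):=\sum_{j=1}^m\lambda_jM\bigl(u^j,u^j(u^j)^T\bigr),
\qquad \lambda_j>0,\ u^j\in F_j .
\]
There are finitely many such maps. By Carath\'eodory's theorem their images
cover $\Mcal\setminus\{0\}$. Let $E$ consist of $0$ and of all values taken by
these maps at points where the derivative has rank at most $8$. For a
$C^\infty$ map, the image of the set where the rank is at most $8$ has
$9$-dimensional Hausdorff measure zero; this is the form of Sard's theorem in
\cite[Theorem~3.4.3]{Federer}. Every nonempty relatively open subset of the
boundary $\partial\Mcal$ has positive $9$-dimensional measure. Hence
$\partial\Mcal\setminus E$ is dense in $\partial\Mcal$.

Let $M\in\partial\Mcal\setminus E$. Choose a nonzero $q\in\Ncal$ with
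$\hat q\bullet M=0$, and write $M=\Phi_F(\lambda,u^1,\dots,u^m)$. Every $u^j$ is
a zero of $q$. If $p$ shares the contacts of $q$, then the partial derivatives
of $\hat p\bullet\Phi_F=\sum_j\lambda_jp(u^j)$ all vanish at this point. So
$\hat p$ is orthogonal to the range of the derivative of $\Phi_F$, which has
dimension at least $9$ in the ten-dimensional space $\Sbb^4$. It follows that
$q$ is rigid.

Now let $\Mcal'\supset\Mcal$ be the cone dual to the set of rigid quadratics.
We have shown that no point of $\partial\Mcal\setminus E$ is interior to
$\Mcal'$. By density, no point of $\partial\Mcal$ is. If there were a point in
$\Mcal'\setminus\Mcal$, the segment joining it to an interior point of $\Mcal$
would cross $\partial\Mcal$ in the interior of $\Mcal'$. Thus $\Mcal'=\Mcal$,
and the lemma follows by taking duals.
\end{proof}

\subsection{Reduction to zeros on edges}

\begin{lemma}\label{lem:facet}
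If $q\in\Ncal$ has a zero with at least two coordinates in $(0,1)$, then
$q\in\Ncal_0$.
\end{lemma}

\begin{proof}
Let $u$ be a zero with $u_1,u_2\in(0,1)$. On the plane $x_3=u_3$, the quadratic
$q$ has a local minimum of value zero at $u$, so it is nonnegative on the whole
plane. The form $f(v):=v^T\hat qv$ is then nonnegative on a three-dimensional
subspace of $\Rbb^4$, and $\hat q$ has at most one negative eigenvalue. If it
has none, $q$ is a sum of squares.

Otherwise $\{v:f(v)<0\}=K\cup(-K)$ for a nonempty open convex cone $K$. Both
$K$ and $-K$ are disjoint from $C:=\cone\{(1,x):x\in B\}$. By separation there
are nonzero linear forms $a$ and $b$, both nonnegative on $C$, with $a<0$ on
$K$ and $b<0$ on $-K$. Then $ab<0$ wherever $f<0$, while $ab>0$ in the interior
of $C$.

The S-lemma \cite{PT} states that if $f,g$ are quadratic forms, $g$ takes a
positive value, and $g\ge0$ implies $f\ge0$, then $f-\mu g$ is positive
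semidefinite for some $\mu\ge0$. Taking $g=ab$, we find that
$q-\mu\,a(1,x)\,b(1,x)$ is a sum of squares. The affine functions $a(1,x)$ and
$b(1,x)$ are nonnegative on $B$, so they are nonnegative combinations of bound
factors. Hence $q\in\Ncal_0$.
\end{proof}

We call $q$ \emph{exceptional} if it is rigid, is not in $\Ncal_0$, and is not
a multiple of a triangle quadratic. Symmetries preserve this property. By
Lemma~\ref{lem:facet}, all zeros of an exceptional $q$ lie on edges.

An edge is \emph{active} if its relative interior contains a zero. On an active
edge in direction $i$ we have
\begin{equation}\label{eq:active}
q=Q_{ii}(x_i-t)^2\quad\text{for some }t\in(0,1),\qquad\text{and}\qquad Q_{ii}\ge0 .
\end{equation}
This includes the case $Q_{ii}=0$, in which $q$ vanishes on the edge. A vertex
is \emph{covered} if it is a zero or an endpoint of an active edge.

\begin{lemma}\label{lem:cover}
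An exceptional quadratic has an active edge in each of the three directions,
and at least seven covered vertices.
\end{lemma}

\begin{proof}
If no edge in direction $i$ is active, then every zero has $x_i\in\{0,1\}$, so
$x_i(1-x_i)$ shares the contacts of $q$. Rigidity gives $q\in\Ncal_0$, a
contradiction.

Suppose that two vertices $v$ and $w$ are not covered. The multilinear
quadratics form a space of dimension seven, so some nonzero multilinear
quadratic $p$ vanishes at the other six vertices. Being affine along edges, $p$
vanishes on every active edge. It therefore shares the contacts of $q$, and $q$
is a multiple of $p$. By \eqref{eq:parity} and nonnegativity, $q(v)=q(w)>0$ and
the vertices $v,w$ differ in one or three coordinates. In the first case $q$ is
a positive multiple of a product of two bound factors. In the second it is a
positive multiple of a triangle quadratic. Both are excluded.
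\end{proof}

Complementing $x_i$ changes the signs of the two entries $Q_{ij}$ with
$j\ne i$. So if $Q_{12}Q_{13}Q_{23}\le0$, a symmetry makes all three
off-diagonal entries nonpositive. Otherwise a symmetry makes all three
positive.

\subsection{\boldmath The case $Q_{12}Q_{13}Q_{23}\le0$}

\begin{lemma}\label{lem:sub}
No exceptional quadratic has $Q_{12}Q_{13}Q_{23}\le0$.
\end{lemma}

\begin{proof}
Suppose that $q$ is exceptional and $Q_{ij}\le0$ for all $i\ne j$. Then $q$ is
submodular: $q(u\vee v)+q(u\wedge v)\le q(u)+q(v)$, where $\vee$ and $\wedge$
are the componentwise maximum and minimum. So the set of zeros is closed under
$\vee$ and $\wedge$.

Let $u$ and $v$ be zeros interior to edges in directions $i$ and $j$, with
$i\ne j$. If $u_j=v_i=0$, then $u\vee v$ has two coordinates in $(0,1)$. If
$u_j=v_i=1$, then $u\wedge v$ does. Neither is possible, so $u_j=1-v_i$. By
Lemma~\ref{lem:cover} such a $v$ exists for each $j\ne i$, and this determines
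the edge containing $u$. Thus each direction $i$ has exactly one active edge.
Choose a zero $u^i$ in its relative interior.

Let $w$ be any zero with $w_i=1$. The zero $w\wedge u^i$ has $i$th coordinate
$u^i_i\in(0,1)$, so it lies on the active edge in direction $i$ and equals
$u^i$. Hence $w\ge u^i$. In the same way, $w_i=0$ implies $w\le u^i$. In
particular $u^1,u^2,u^3$ are pairwise comparable. After a permutation of the
variables $u^1\le u^2\le u^3$, which forces
\[
u^1=(t_1,0,0),\qquad u^2=(1,t_2,0),\qquad u^3=(1,1,t_3).
\]
The same implications show that a vertex $w$ which is a zero satisfies
$w_1\ge w_2\ge w_3$. So only the four vertices $0$, $e_1$, $e_1+e_2$ and $e$
are covered, contrary to Lemma~\ref{lem:cover}.
\end{proof}

\subsection{\boldmath The case $Q_{12}Q_{13}Q_{23}>0$}

\begin{lemma}\label{lem:super}
An exceptional quadratic with $Q_{12}Q_{13}Q_{23}>0$ is a five-edge quadratic.
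\end{lemma}

\begin{proof}
We may assume that $Q_{ij}>0$ for $i\ne j$. By Lemma~\ref{lem:cover} and
\eqref{eq:active}, also $\diag(Q)\ge0$. If $u$ and $u+\delta$ are zeros, then
$q(u+\delta/2)=-\delta^TQ\delta/4$, so $\delta^TQ\delta\le0$. Consequently,
\begin{equation}\label{eq:antichain}
\text{distinct zeros $u\le v$ differ in just one coordinate $i$, and then $Q_{ii}=0$.}
\end{equation}

We first locate the active edges. At least one of $0$ and $e$ is covered. The
symmetry $x\mapsto e-x$ preserves $Q$, so we may assume that $0$ is covered. If
$q(0)=0$, then by \eqref{eq:antichain} all zeros lie on the three edges through
$0$, and at most four vertices are covered. Hence $q(0)>0$ and some edge
through $0$ is active. After a permutation, there is a zero $(0,0,t)$ with
$0<t<1$, and $Q_{33}>0$.

By \eqref{eq:antichain}, the facet $x_3=1$ contains no zero. This has two
consequences. The active edges in directions $1$ and $2$ lie in the facet
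$x_3=0$. Also, a vertex with $x_3=1$ can be covered only by a vertical edge, so
at least three of the four vertical edges are active.

Complete the square in $x_3$ to write
\[
q=Q_{33}\bigl(x_3-a(x_1,x_2)\bigr)^2+r(x_1,x_2).
\]
The affine function $a$ has $a(0,0)=t$ and negative slopes $-Q_{13}/Q_{33}$ and
$-Q_{23}/Q_{33}$, so $a<1$ on the unit square. Evaluating $q$ at
$x_3=a(x_1,x_2)$ shows that
\begin{equation}\label{eq:r}
r\ge0\ \text{ at every point of the unit square where }a\ge0 .
\end{equation}
If $a(1,1)\ge0$, then $r\ge0$ on the whole square, and every zero of $q$
satisfies $x_3=a(x_1,x_2)$. Then $(x_3-a)^2$ shares the contacts of $q$, which
gives $q\in\Ncal_0$. Therefore $a(1,1)<0$.

It follows that the vertical edge over $(1,1)$ is not active. The other three
are, so $0<a<1$ at $(0,0)$, $(1,0)$ and $(0,1)$. On the edges from $0$ to $e_1$
and from $0$ to $e_2$ we then have $a>0$, and $q=Q_{33}a^2+r>0$ by
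\eqref{eq:r}. The active edges in directions $1$ and $2$ must thus be the two
that meet at $(1,1,0)$.

Now complement $x_1$ and $x_2$, keeping the names $q$ and $a$. The active edges
become the five edges in \eqref{eq:edges}. We have $a(0,0)<0$, while $0<a<1$
and $r=0$ at the other three corners of the square. Put $d_i:=\sqrt{Q_{ii}}$
and $h:=\sqrt{q(0)}$. For $i=1,2$, \eqref{eq:active} gives $0\le h\le d_i$ and
$q=(d_ix_i-h)^2$ on the edge from $0$ to $e_i$. Computing $q(e_1)$ and $q(e_2)$
along the vertical edges instead yields
\[
d_3\,a(1,0)=d_1-h,\qquad d_3\,a(0,1)=d_2-h .
\]
Define $k$ by $d_3\,a(1,1)=d_1+d_2-h+k$, a number smaller than $d_3$. Then $q$
satisfies all five equations in \eqref{eq:edges}, and $q=q_{h,d,k}$ by
Lemma~\ref{lem:five}.

It remains to show that $k\ge0$. Since $a$ is affine,
\[
0>d_3\,a(0,0)=d_3\bigl(a(1,0)+a(0,1)-a(1,1)\bigr)=-(h+k).
\]
If $h=0$ we are done. If $h>0$, evaluate \eqref{eq:family} at the point
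$(h/(2d_1),h/(2d_2),0)\in B$, where $\ell=0$. This gives
$k(2d_1+2d_2-2h+k)\ge0$. The second factor is at least $2h+k>0$, so $k\ge0$.
\end{proof}

\subsection{The extreme rays}

The preceding lemmas combine to give the main result.

\begin{theorem}\label{thm:rays}
Every quadratic that is nonnegative on $[0,1]^3$ is a finite nonnegative
combination of the following quadratics, and these span precisely the extreme
rays of $\Ncal$:
\begin{enumerate}
\item[\rm(i)] the squares of affine functions whose zero set meets $B$ in a
two-dimensional set;
\item[\rm(ii)] the fifteen products of two distinct bound factors;
\item[\rm(iii)] the four triangle quadratics;
\item[\rm(iv)] the five-edge quadratics with $k>0$, other than those with
$h=d_1=d_2>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ consist of the squares of affine functions with coefficient vector of
norm one, the quadratics in (ii) and (iii), and the five-edge quadratics with
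$d_3=1$. By \eqref{eq:adm}, $G$ is a compact subset of $\Ncal\setminus\{0\}$.
Integration over $B$ is a linear functional that is positive on $G$, so
$\cone(G)$ is closed. Admissible parameters with $d_3=0$ all vanish, so
$\cone(G)$ contains every five-edge quadratic. By Lemmas~\ref{lem:sub} and
\ref{lem:super} it contains every rigid quadratic. Lemma~\ref{lem:rigid} now
gives $\Ncal=\cone(G)$.

Every extreme ray is therefore spanned by a member of $G$, and the closed
pointed cone $\Ncal$ is generated by its extreme rays. It remains to decide
which members $q$ of $G$ are extreme. Five-edge quadratics with $k>0$ are
covered by Lemma~\ref{lem:extreme}, and those with $k=0$ are squares. In the
other cases, let $p$ be a quadratic with $0\le p\le q$ on $B$.

If $q=g^2$ is as in (i), then $p$ vanishes on the plane $g=0$, so $p=gg'$ with
$g'$ affine. Then $|g'|\le|g|$ on $B$, so $g'$ is a multiple of $g$. For any
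other nonzero square $g^2$, we may assume that $g\ge0$ on $B$. Then
$g\ge\varepsilon b$ on $B$ for some bound factor $b$ and some $\varepsilon>0$,
and $g$ is not a multiple of $b$. Since $g^2-\varepsilon^2b^2\in\Ncal$, the
square $g^2$ is not extreme.

If $q$ is as in (ii), then $p$ vanishes on two facets and is divisible by both
factors. If $q$ is the quadratic \eqref{eq:tri}, then $p$ vanishes on the six
edges that avoid $0$ and $e$. Hence $p$ is multilinear, and $p(0)=p(e)$ by
\eqref{eq:parity}. In both cases $p$ is a multiple of $q$.
\end{proof}

\section{The convex hull in the original variables}\label{sec:original}

The quadratic $q_{h,d,k}$ is also a quadratic form in its parameters. This
allows the whole family to be written as one matrix condition. Define
\[
s:=\begin{pmatrix}x_1\\x_2\\-x_3\\X_{12}\end{pmatrix},\qquad
S:=\begin{pmatrix}
X_{11}&X_{12}&-X_{13}&X_{12}\\
X_{12}&X_{22}&-X_{23}&X_{12}\\
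-X_{13}&-X_{23}&X_{33}&x_3-X_{13}-X_{23}\\
X_{12}&X_{12}&x_3-X_{13}-X_{23}&X_{12}
\end{pmatrix},
\]
and consider the copositivity condition
\begin{equation}\label{eq:cop}
w^T(S-ss^T)w\ge0\qquad\text{for all }w\in\Rbb^4_+ .
\end{equation}
Symmetries act on $(x,X)$: complementing $x_i$ replaces $x_i$ by $1-x_i$,
$X_{ii}$ by $1-2x_i+X_{ii}$, and $X_{ij}$ by $x_j-X_{ij}$ for $j\ne i$.
Exchanging the indices $1$ and $2$ leaves \eqref{eq:cop} unchanged, so the 48
symmetries produce 24 versions of it.

\begin{theorem}\label{thm:original}
$\QPB_3$ is the set of $(x,X)$ that satisfy the PSD, RLT and triangle
constraints and the 24 versions of \eqref{eq:cop}.
\end{theorem}

\begin{proof}
With $w=(d_1,d_2,d_3,k)$, the linearization of $q_{h,d,k}$ is
$w^TSw-2h\,s^Tw+h^2$. Its minimum over $h\in\Rbb$ is $w^T(S-ss^T)w$. Thus
\eqref{eq:cop} is valid by Lemma~\ref{lem:valid}, and its 24 versions imply the
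inequality given by each five-edge quadratic. By Theorem~\ref{thm:rays}, the
listed constraints imply every linear inequality valid for the compact convex
set $\QPB_3$.
\end{proof}

When the PSD condition holds, the leading $3\times3$ block of $S-ss^T$ is
positive semidefinite, and it suffices to test \eqref{eq:cop} with $w_4=1$.
Beyond the classical constraints, exact separation from $\QPB_3$ therefore
requires only 24 convex quadratic minimizations over $\Rbb^3_+$. A violating
$w=(d,k)$ gives the cut $q_{h,d,k}$ with $h=s^Tw$.

\section{A representation by PSD and RLT constraints}\label{sec:sdp}

Identity \eqref{eq:identity} shows what the standard relaxation lacks, namely
squares that involve one product $x_ix_j$. We introduce ten auxiliary
variables: $z$ for $x_1x_2x_3$, $U_{ij}$ for $x_i^2x_j$, and $V_{ij}=V_{ji}$
for $x_i^2x_j^2$, where $i\ne j$. For use in the next section we write
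$\lambda$ in place of the constant $1$. For all orderings $(i,j,l)$ of
$(1,2,3)$, we impose
\begin{subequations}\label{eq:lift}
\begin{gather}
\begin{gathered}
0\le z\le X_{ij},\qquad X_{ij}+X_{il}-x_i\le z,\\
z\le\lambda-x_1-x_2-x_3+X_{12}+X_{13}+X_{23},
\end{gathered}\label{eq:lifta}\\[6pt]
\begin{gathered}
U_{ij}+U_{ji}-X_{ij}\le V_{ij}\le U_{ji},\\
V_{ij}\le x_i-X_{ii}-2X_{ij}+2U_{ij}+U_{ji},
\end{gathered}\label{eq:liftb}\\[6pt]
\begin{pmatrix}
\lambda&x_i&x_j&x_l&X_{ij}\\
x_i&X_{ii}&X_{ij}&X_{il}&U_{ij}\\
x_j&X_{ij}&X_{jj}&X_{jl}&U_{ji}\\
x_l&X_{il}&X_{jl}&X_{ll}&z\\
X_{ij}&U_{ij}&U_{ji}&z&V_{ij}
\end{pmatrix}\succeq0 .\label{eq:liftc}
\end{gather}
\end{subequations}
After repetitions are removed, there are 23 linear inequalities and three PSD
conditions.

\begin{theorem}\label{thm:sdp}
The matrix $\left(\begin{smallmatrix}\lambda&x^T\\x&X\end{smallmatrix}\right)$
belongs to $\Mcal$ if and only if \eqref{eq:lift} holds for some $(z,U,V)$. In
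particular, $\QPB_3$ is the projection onto $(x,X)$ of the solutions of
\eqref{eq:lift} with $\lambda=1$.
\end{theorem}

\begin{proof}
Let $L$ be the linear functional that sends each monomial to the variable
standing for it, with $L(1)=\lambda$. Its domain is the span of the quadratics
and the ten new monomials, a space that is invariant under symmetries. Let
$b_i$ and $b_i'$ range over $\{x_i,1-x_i\}$. The three parts of \eqref{eq:lift}
say, in order, that
\[
L(b_1b_2b_3)\ge0,\qquad L\bigl(x_i(1-x_i)b_jb_j'\bigr)\ge0,\qquad L(p^2)\ge0,
\]
the last for all $p$ in the span of $1,x_1,x_2,x_3,x_ix_j$. These conditions
hold for evaluation at a point of $B$, and hence for nonnegative combinations
of such evaluations. This proves necessity.

For sufficiency we must show that $L$ is nonnegative on the generators in
Theorem~\ref{thm:rays}. The conditions on $L$ are invariant under symmetries,
so one representative of each orbit suffices. Squares are covered by
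\eqref{eq:liftc}. A product $b_ib_j$ with $i\ne j$ is a sum of two products
$b_1b_2b_3$, and so is \eqref{eq:tri}. Multiplying by $x_j+(1-x_j)$ once or
twice shows that $x_i(1-x_i)x_j$ and $x_i(1-x_i)$ are sums of products
$x_i(1-x_i)b_jb_j'$. Finally,
\[
x_1x_2(1-x_1x_2)=x_1(1-x_1)x_2+x_2(1-x_2)x_1^2 .
\]
Hence $L$ is nonnegative on each term of \eqref{eq:identity}, and so on
$q_{h,d,k}$.
\end{proof}

The matrices in \eqref{eq:liftc} are principal submatrices of the moment matrix
indexed by $1$, the $x_i$ and the three products $x_ix_j$. At the cost of three
more variables, they can therefore be replaced by a single PSD condition of
order seven.

\section{The convex hull with switching variables}\label{sec:switch}

We now pass to $\Hcal$ by splitting on the value of $y$, as was done for $n=2$
in \cite{AB21}. For each $I\subset\{1,2,3\}$, let $e_I:=\sum_{i\in I}e_i$, and
take variables $(\lambda^I,x^I,X^I)$ in which all entries of $x^I$ and $X^I$
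with an index outside $I$ are zero. Consider the constraints
\begin{subequations}\label{eq:switch}
\begin{align}
&\sum_I(\lambda^I,x^I,X^I)=(1,x,X),\qquad \sum_I\lambda^Ie_Ie_I^T=Y,
\label{eq:switcha}\\
&\begin{pmatrix}\lambda^I&(x^I)^T\\x^I&X^I\end{pmatrix}\succeq0,\quad
\max\{0,x^I_i+x^I_j-\lambda^I\}\le X^I_{ij}\le x^I_i
\quad(i,j\in I,\ |I|\le2),\label{eq:switchb}\\
&(\lambda^I,x^I,X^I,z,U,V)\text{ satisfies \eqref{eq:lift} for }I=\{1,2,3\}.
\label{eq:switchc}
\end{align}
\end{subequations}

\begin{theorem}\label{thm:switch}
For $n=3$, $\Hcal$ is the projection of the solutions of \eqref{eq:switch} onto
$(x,X,Y)$, and $\Hcal'$ is their projection onto $(x,X,\diag(Y))$.
\end{theorem}

\begin{proof}
For each $I$, the constraints on $(\lambda^I,x^I,X^I)$ say exactly that it is a
nonnegative combination of points $(1,u,uu^T)$ with $0\le u\le e_I$. For
$|I|=3$ this is Theorem~\ref{thm:sdp}. For $|I|\le2$ and $\lambda^I>0$ it is
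the exactness of the PSD and RLT constraints in at most two variables
\cite{AB10}, and for $\lambda^I=0$ the constraints \eqref{eq:switchb} force
$x^I=0$ and $X^I=0$. Equation \eqref{eq:switcha} then expresses $(x,X,Y)$ as a
convex combination of points $(u,uu^T,e_Ie_I^T)$ with $0\le u\le e_I$.
Conversely, grouping the terms of any such combination by $I$ gives a solution
of \eqref{eq:switch}. The statement about $\Hcal'$ follows because
$\diag(yy^T)=y$ for binary $y$.
\end{proof}

For arbitrary $n$, the same proof gives a representation of size $O(n^3)$ for
the hull under the cardinality constraint $e^Ty\le3$.

\section{Smaller cones do not suffice}\label{sec:small}

One might hope to replace \eqref{eq:liftc} by the usual PSD condition and some
cheaper constraints. Theorem~\ref{thm:rays} allows us to rule this out. Say
that a set has a \emph{lift of order $m$} if it is a projection of the solution
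set of finitely many linear matrix inequalities, each of order at most $m$.
Sets defined by linear and second-order cone constraints have lifts of order
two.

We use the main theorem of Averkov \cite{Averkov}, which builds on Fawzi
\cite{Fawzi}, in the following special case. Let $\Ccal\subset\Ncal$ be a
closed convex cone. Suppose that there are arbitrarily large finite sets
$P\subset B$ such that, for every $m$-element subset $T$ of $P$, some member of
$\Ccal$ is zero on $T$ and positive on $P\setminus T$. Then $\Ccal$ has no lift
of order $m$.

\begin{theorem}\label{thm:small}
If $\Rcal\subset\Rbb^3\times\Sbb^3$ has a lift of order three, then
\[
\QPB_3\ne\{(x,X)\in\Rcal: M(x,X)\succeq0\}.
\]
\end{theorem}

\begin{proof}
Suppose that equality holds. Let $\Ccal$ be the closed convex cone of
quadratics whose linearizations are nonnegative on $\Rcal$. Since
$\QPB_3\subset\Rcal$, we have $\Ccal\subset\Ncal$. Moreover, $\Ccal$ has a lift
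of order three. To see this, replace the product of PSD cones in the lift of
$\Rcal$ by its smallest face containing all feasible matrices. This face is a
product of PSD cones of no larger orders, and its relative interior contains a
feasible matrix. Conic duality then describes $\Ccal$ by multipliers that are
either free or PSD of order at most three.

Let $O$ be the open set of $(h,d)$ with $0<h<\min\{d_1,d_2\}$ and
$d_1+d_2-h<d_3$. Take $(h,d)\in O$ and a small $k>0$, and put $q=q_{h,d,k}$.
The convex sets $\Rcal$ and $\{(x,X):M(x,X)\succeq0\}$ have a common interior
point. An affine function that is nonnegative on their intersection is
therefore a sum of two affine functions, one nonnegative on each. So
$q=q'+q''$, where $q'$ is a sum of squares and $q''\in\Ccal$. By
Lemma~\ref{lem:extreme}, $q'$ is a multiple of $q$. But $q$ is not convex,
since
\[
Q_{13}^2=d_3^2(d_1+k)^2>d_1^2d_3^2=Q_{11}Q_{33}.
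\]
Hence $q'=0$ and $q\in\Ccal$. Letting $k\to0$, we obtain
\[
(d_1x_1+d_2x_2-d_3x_3-h)^2\in\Ccal\qquad\text{for all }(h,d)\in O .
\]

The plane $2x_1+2x_2-5x_3=1$ has parameters in $O$ and meets the interior of
$B$. Choose any finite number of interior points of $B$ on it, no three of them
collinear. Perturb them to a set $P$ with no four points coplanar. If the
perturbation is small enough, the plane through any three points of $P$ still
has parameters in $O$. The corresponding square lies in $\Ccal$, vanishes at
those three points and is positive on the rest of $P$. This contradicts
Averkov's theorem with $m=3$.
\end{proof}

Thus no finite collection of linear cuts or second-order cone constraints, such
as those in \cite{AP}, can complete the description of $\QPB_3$. Neither can
the linearized products of bound factors in some variables with squares of
affine functions of the remaining variables, as in \cite{Kh}, since for $n=3$
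these give matrices of order at most three. The bound in
Theorem~\ref{thm:small} is sharp, because the formulation in \cite{AB10} is a
lift of order four.

\section{\boldmath Remarks on larger $n$}\label{sec:larger}

For general $n$, system \eqref{eq:lift} can be imposed on every triple of
indices, with $U_{ij}$ and $V_{ij}$ shared among the triples containing $i$ and
$j$. This gives a relaxation of $\QPB_n$ of size $O(n^3)$. By
Theorem~\ref{thm:sdp}, it implies every valid inequality that involves at most
three indices.

The family \eqref{eq:family} also produces extreme inequalities that involve
all $n$ indices. Replace $d_3x_3$ by $\sum_{j\ge3}d_jx_j$, where all $d_j>0$,
and assume that
\[
0<h<\min\{d_1,d_2\},\qquad k>0,\qquad d_1+d_2-h+k<\sum_{j\ge3}d_j .
\]
The resulting quadratic $q$ is nonnegative on $[0,1]^n$ by
\eqref{eq:identity}. Suppose that $0\le p\le q$ on $[0,1]^n$. On each of the
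three faces with $(x_1,x_2)\in\{(1,0),(0,1),(1,1)\}$, $q$ is a square whose zero
set meets the relative interior of the face. As in Lemma~\ref{lem:extreme},
there is a single $\mu$ such that $p-\mu q$ vanishes on these faces and on the
edges from $0$ to $e_1$ and $e_2$. A quadratic vanishing on the three faces
depends only on $(x_1,x_2)$, because their values of $(x_1,x_2)$ are affinely
independent. It then follows from Lemma~\ref{lem:five} that $p=\mu q$.

Our completeness results concern $n=3$ only. They cannot extend to semidefinite
representations for $n\ge5$, by \cite{BKT}, and we do not treat $n=4$.
Lemma~\ref{lem:rigid} holds in every dimension. The argument of
Lemma~\ref{lem:facet}, however, confines the zeros only to faces of codimension
two, and these are edges only when $n=3$.

\end{document}
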